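# Complexity of the preconditioned matrix exponential on infinite sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ have numerical range in a sector of opening $\beta<\pi$, and let $M$ be a known preconditioner with $M\preceq(A+A^T)/2\preceq\kappa M$ and $\|M\|\le\Lambda$. We determine, up to constant factors, the number of products with $A$ and $A^T$ needed to compute $e^{-A}b$ to accuracy $\varepsilon$ when all other work is free. Write $L=\log(1/\varepsilon)$ and $\gamma=2-\beta/\pi$, and let $\Lambda\ge L$. For fixed $\beta$ and $\kappa\ge2$ the number is $L\min\{(\Lambda/L)^{1/\gamma},L\}$. For symmetric matrices it is $\sqrt\kappa\min\{\sqrt{\Lambda L},L^2\}$, with absolute constants. The first term is attained by a polynomial method that ignores $M$. The second is attained by a repeated real pole with preconditioned inner solves. The lower bounds hold for all adaptive randomized algorithms, so no hybrid or single-loop method improves on the better of these two schemes in the worst case. The proof constructs operators on a tree for which each product removes only a controlled fraction of the volume of a shift-and-invert Krylov basis.

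## 1. Introduction

We study the cost of computing $e^{-A}b$ when a preconditioner for $A$ is available but a factorization is not. For a linear system, a spectrally equivalent preconditioner gives linear convergence at a rate independent of $\|A\|$. The search for a comparable method for matrix functions goes back at least to Castillo and Saad (1998) and van den Eshof and Hochbruck (2006). It is among the open problems of Güttel, Kressner and Lund (2020, Sec. 6), and new constructions continue to appear (Frommer et al., 2024; Ramirez-Hidalgo, 2026). This paper determines what such a method can achieve for the exponential.

For $0\le\beta<\pi$, let $\Sigma_\beta=\{re^{i\theta}:r\ge0,\ |\theta|\le\beta/2\}$ and $\gamma=2-\beta/\pi$. Write $W(A)$ for the numerical range and $\operatorname{Re}A=(A+A^*)/2$. We consider real matrices $M=M^T$ and $A$, of any dimension, such that
$$
0\prec M\preceq\Lambda I,\qquad M\preceq\operatorname{Re}A\preceq\kappa M,\qquad W(A)\subset\Sigma_\beta. \tag{1.1}
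$$
The time step is absorbed in $A$, and $\beta=0$ is the symmetric case.

An algorithm is given $M$ and a unit vector $b$. It learns about $A$ through *products* $v\mapsto(Av,A^Tv)$, where each $v$ may depend on earlier answers and on random choices. Everything else is free, including arbitrary functions of $M$. In particular, $M+sI$ is a free preconditioner for every shift $s\ge0$. Let $N_\beta(\varepsilon,\kappa,\Lambda)$ be the least number of products with which some algorithm, on every such input, returns $y$ with $\|y-e^{-A}b\|\le\varepsilon$ with probability at least $2/3$. Throughout, $L=\log(1/\varepsilon)$, $\kappa\ge2$ and $\Lambda\ge L$.

Two strategies are classical. Polynomial methods ignore $M$ and pay a power of $\|A\|$ (Hochbruck and Lubich, 1997; Beckermann and Reichel, 2009). Rational methods with one repeated pole converge geometrically whatever the norm (Saff, Schönhage and Varga, 1976; Andersson, 1981; Moret and Novati, 2004). Xue and Zhang (2026) found their sharp rate on $\Sigma_\beta$, and emphasized that a single factorization or preconditioner serves all the solves. With a factorization the cost is $O(L)$ solves. With a preconditioner each solve becomes an inner iteration, and the total is $O(L^2)$ products; see van den Eshof and Hochbruck (2006) and Orecchia, Sachdeva and Vishnoi (2012) for schemes of this kind. It is natural to hope that recycling, inexact solves, or a merger of the two loops could remove the second logarithm.

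The closest lower bounds are those for unpreconditioned matrix–vector algorithms (Nemirovsky and Yudin, 1983; Chewi et al., 2024; Dereziński, Epperly and Meyer, 2026; Shamir, 2026). They reduce the problem to scalar polynomial approximation. That route cannot work here, because the problem is easy when $A$ is symmetric and commutes with $M$. Indeed, the Chebyshev expansion of $t\mapsto e^{-\mu t}$ on $[1,\kappa]$ converges geometrically, uniformly in $\mu>0$. Substituting $M$ for $\mu$ and $M^{-1}A$ for $t$ gives a method with $O(L)$ products for fixed $\kappa$. Any further cost must come from noncommutativity.

We prove that the two classical strategies are together optimal. For fixed $\beta$ and $\kappa$ and small $\varepsilon$ (Theorem 4.2),
$$
N_\beta(\varepsilon,\kappa,\Lambda)\asymp L\,\min\bigl\{(\Lambda/L)^{1/\gamma},\,L\bigr\}. \tag{1.2}
$$
For symmetric matrices the dependence on all three parameters is determined with absolute constants (Theorem 5.4):
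$$
N_0(\varepsilon,\kappa,\Lambda)\asymp\sqrt\kappa\,\min\bigl\{\sqrt{\Lambda L},\,L^2\bigr\}. \tag{1.3}
$$
Below the threshold $\Lambda\approx L^{1+\gamma}$, the preconditioner therefore saves at most a constant factor. Above it, the repeated-pole inner–outer iteration has optimal order. In particular, no algorithm converges linearly at a rate that is independent of the norm.

The lower bound has three steps. First, a random rotation commuting with $M$ confines any algorithm to a chain of $M$-invariant subspaces. This adapts the simulation arguments of Chewi et al. and Shamir. Second, for operators on a tree of words, each product lowers a Gram determinant of residuals by at most a factor $e^{\vartheta}$. Determinant potentials were used for eigenvector problems by Simchowitz, El Alaoui and Recht (2018), and we borrow wandering vectors from the theory of Fock spaces (Popescu, 1989; Davidson and Pitts, 1999). Third, we construct trees with $\vartheta=O(1+L(L/\Lambda)^{1/\gamma})$. Reaching accuracy $\varepsilon$ requires the logarithm of the determinant to fall by order $L^2$, so the two terms in $\vartheta$ produce the two terms in (1.2).

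Section 2 gives the upper bounds and the reduction to chains. Section 3 proves the volume inequality. Sections 4 and 5 construct the sectorial and the symmetric trees, and Section 6 concludes. The letters $c,C$ denote positive constants that depend only on $\beta$ unless stated otherwise, and $L$ is assumed large in terms of $\beta$.

## 2. Upper bounds and reduction to subspace chains

We use one scalar result, which follows from Xue and Zhang (2026, Theorem 4.5 and Sec. 4.4). There is $H_\beta<1$ such that, for every integer $q\ge1$, some real polynomial $p_q$ of degree at most $q$ satisfies
$$
\sup_{z\in\Sigma_\beta}|e^{-z}-r_q(z)|\le CH_\beta^{\,q},\qquad r_q(z)=p_q\Bigl(\frac{q-z}{q+z}\Bigr). \tag{2.1}
$$
Scalar bounds pass to bounded operators by the inequality $\|f(A)\|\le(1+\sqrt2)\sup_{W(A)}|f|$, valid for $f$ analytic near the closure of $W(A)$ (Crouzeix and Palencia, 2017).

### 2.1. The two classical algorithms

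Both algorithms are deterministic and essentially known. We include the estimates in the form needed.

**Proposition 2.1 (Repeated pole with inner solves).** $N_\beta(\varepsilon,\kappa,\Lambda)\le C\sqrt\kappa\,L^2$.

*Proof.* Choose $q=O(L)$ with $\|e^{-A}-r_q(A)\|\le\varepsilon/2$. Put $F=qI+A$, so that $r_q(A)=p_q(Z)$ for the contraction $Z=2qF^{-1}-I$. Since $p_q$ is bounded on $[-1,1]$, the moduli of its monomial coefficients sum to at most $C3^q$. It therefore suffices to apply $Z$ successively $q$ times, each time with relative error $e^{-CL}$.

Apply $\lceil\sqrt\kappa\rceil$ steps of Chebyshev iteration to $\operatorname{Re}F$, preconditioned by $qI+M$. This realizes a symmetric matrix $\Xi$ with
$$
\tfrac12(\operatorname{Re}F)^{-1}\preceq\Xi\preceq\tfrac32(\operatorname{Re}F)^{-1}.
$$
The matrix $T=\Xi^{1/2}F\,\Xi^{1/2}$ satisfies $\operatorname{Re}T\succeq\frac12I$ and $\|T\|\le\frac32\sec(\beta/2)$. For $t=\frac29\cos^2(\beta/2)$ this gives $\|I-tT\|^2\le1-\frac19\cos^2(\beta/2)$.

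Hence the iteration $w\leftarrow w+t\,\Xi(v-Fw)$ reaches relative error $\varepsilon'=e^{-CL}$ in the $\operatorname{Re}F$-norm after $O(L)$ steps. Because $\operatorname{Re}F\succeq qI$, the exact solution has $\operatorname{Re}F$-norm at most $\|v\|/\sqrt q$, and the error in $Zv$ is at most $2\varepsilon'\|v\|$. ∎

**Proposition 2.2 (Polynomial approximation).** $N_0(\varepsilon,\kappa,\Lambda)\le C\sqrt{\kappa\Lambda L}$. If $\beta>0$ and $\Lambda\le L^3$, then $N_\beta(\varepsilon,\kappa,\Lambda)\le C_{\beta,\kappa}L(\Lambda/L)^{1/\gamma}$.

*Proof.* For $R\ge L$, some polynomial of degree $O(\sqrt{RL})$ approximates $e^{-x}$ within $\varepsilon$ on $[0,R]$ (Sachdeva and Vishnoi, 2014, Theorem 4.1). This gives the first bound.

For the second, $W(A)$ lies in the convex set $\Sigma_\beta\cap\{|z|\le R\}$, where $R=\kappa\Lambda\sec(\beta/2)$. The Green function $g$ of its complement is at least $\log2$ on $|z|\ge2R$. The maximum principle gives $g(z)\ge c\operatorname{Re}(-z/R)^{1/\gamma}$ on $\{|z|\le2R\}\setminus\Sigma_\beta$. Thus the level set $\{g\le t\}$ with $t=c(L/R)^{1/\gamma}$ lies in $\operatorname{Re}z\ge-L$.

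The $k$th Faber coefficient of $e^{-z}$ is therefore at most $e^{L-kt}$, and the Faber polynomials of a convex set are bounded by $2$ on it. Truncation at degree $O(t^{-1}(L+\log(1/t)))$ gives the claim. ∎

### 2.2. Chains

A *chain of length $N$* for $(M,A,b)$ is a sequence of subspaces $\mathcal N_0\subset\dots\subset\mathcal N_N$, together with vectors $u_j\in\mathcal N_{j-1}$, such that $\mathcal N_j$ is the smallest $M$-invariant subspace containing $b$ and all $Au_k,A^Tu_k$ with $k\le j$.

**Lemma 2.3 (Reduction to chains).** Let $(M_0,A_0)$ satisfy (1.1), and let $\|b_0\|=1$. If $\operatorname{dist}(e^{-A_0}b_0,\mathcal N_N)>2\varepsilon$ for every chain of length $N$, then $N_\beta(\varepsilon,\kappa,\Lambda)>N$.

*Proof.* Let $d$ be the dimension and $p=20d(N+1)$. Set
$$
M=M_0\otimes I_p,\qquad \bar A=A_0\otimes I_p,\qquad \bar b=b_0\otimes e_1.
$$
Draw $Q$ from Haar measure on the orthogonal matrices commuting with $M$. Give the algorithm the input $(M,Q\bar AQ^T,Q\bar b)$, and fix its random choices. Let $v_1,\dots,v_N$ be its queries and $v_{N+1}$ its output.

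We sample $Q$ as it is needed. At each stage $Q$ is known on an $M$-invariant subspace $\mathcal T$, initially the one generated by $\bar b$. Conditionally on this, $Q$ is a uniform isometry from $\mathcal T^\perp$ onto $(Q\mathcal T)^\perp$ within each eigenspace of $M$.

When $v_j$ is chosen, consider its component in one eigenspace. The part orthogonal to $Q\mathcal T$, if nonzero, has a preimage whose direction is uniform in the corresponding part of $\mathcal T^\perp$. We generate these directions by projecting a new standard Gaussian vector $g_j$, and we add them to $\mathcal T$. For $j\le N$ we then reveal $Q$ on the spectral components of $\bar AQ^Tv_j$ and $\bar A^TQ^Tv_j$. By induction, $Q^Tv_j$ lies in the $M$-invariant subspace generated by
$$
\bar b,\qquad g_1,\dots,g_j,\qquad \bar AQ^Tv_k,\ \ \bar A^TQ^Tv_k\quad(k<j).
$$

View the $g_j$ as $d\times p$ matrices. Their rows span a uniformly random subspace of $\mathbb R^p$ of dimension $p/20$. Let $e$ be the component of $e_1$ orthogonal to that subspace. By Markov's inequality, $\|e\|\ge1/2$ with probability at least $14/15$.

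On that event the map $\pi=I\otimes e^T/\|e\|^2$ has norm at most $2$. It intertwines $M,\bar A,\bar A^T$ with $M_0,A_0,A_0^T$, annihilates every $g_j$, and sends $\bar b$ to $b_0$. Hence the vectors $u_j=\pi Q^Tv_j$, $j\le N$, define a chain with $\pi Q^Tv_{N+1}\in\mathcal N_N$. The error of the algorithm thus exceeds $\varepsilon$. Its average success probability is at most $1/15$. ∎

## 3. Tree operators and a volume inequality

The hard instances are first built in infinite dimension over $\mathbb C$. Proposition 3.6 returns to finite real matrices.

### 3.1. Resolvents and chains on a tree

Let $\mathcal I$ be a finite alphabet. Let $\mathcal F$ be the Hilbert space with orthonormal basis $e_w$ indexed by all finite words, including the empty word $\varnothing$. We write $y(w)=\langle y,e_w\rangle$ and regard $iw$ as a child of $w$.

Put $S_ue_w=e_{uw}$ and $\mathcal F_+=e_\varnothing^\perp$. Let $S$ be the operator $\sum_{i\in\mathcal I}S_i$ on $\mathcal F_+$. The *diagonal* operator $\operatorname{diag}(d_i)$ on $\mathcal F_+$ multiplies $e_{iw}$ by $d_i$. A *tree pair* consists of a diagonal $M$ and an operator
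$$
A=\operatorname{diag}(z_i)-U-\iota U^*,\qquad U=\operatorname{diag}(\eta_i)\,S\,\operatorname{diag}(c_i), \tag{3.1}
$$
which together satisfy (1.1). Here $\eta_i,c_i>0$ and $\iota\in\{0,1\}$.

For $\operatorname{Re}z<0$ define
$$
G_i(z)=\langle(A-z)^{-1}e_i,e_i\rangle,\qquad X_i=\eta_ic_iG_i,\qquad Y=\sum_i\eta_i^2G_i.
$$
Let $X^w$ be the product of the $X_i$ over the letters of $w$. The next lemma is the usual resolvent recursion on a tree.

**Lemma 3.1 (Product form of the resolvent).** We have
$$
G_i^{-1}=z_i-z-\iota c_i^2Y,\qquad \langle(A-z)^{-1}e_j,e_{iwj}\rangle=\eta_ic_jG_iG_jX^w. \tag{3.2}
$$
In particular, $x(z)=\sum_wX^w(z)e_w$ is an analytic function with values in $\mathcal F$.

*Proof.* The words ending in a given letter span a reducing subspace. The compression of $A$ to the words ending in $iw$ is a copy of its restriction to the words ending in $i$. This block is linked to the rest only through the parent $w$.

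So if $(A-z)y=e_j$ and $w$ begins with $k$, then $y(iw)=G_i\eta_ic_k\,y(w)$. Iteration gives the second formula, and the equation at the word $j$ gives the first. The last claim follows because $G_iG_j\ne0$. ∎

**Lemma 3.2 (One product adds one vector).** Let $b$ be supported on words of length one. For each chain of length $N$ there are orthonormal, finitely supported $v_1,\dots,v_{N'}\in\mathcal F_+$, with $N'\le N$, such that
$$
v_j\in\mathcal S_{j-1},\qquad \mathcal N_N\subset\mathcal S_{N'}.
$$
Here $V_j=\operatorname{span}(v_1,\dots,v_j)$ and $\mathcal S_j=\sum_iS_i(\mathbb Ce_\varnothing+V_j)$.

*Proof.* We argue by induction, starting from $b\in\mathcal S_0$. The space $\mathcal S_j$ contains $V_j$ and is invariant under diagonal operators. Also $S^*\mathcal S_j\subset V_j$.

Thus, for $u\in\mathcal S_j$, the only term of $Au$ or $A^*u$ that can leave $\mathcal S_j$ is $Uu$. It belongs to $\sum_iS_i\mathbb Cu'$, where $u'=\operatorname{diag}(c_i)u\in\mathcal S_j$. Append the normalized component of $u'$ orthogonal to $V_j$, if it is nonzero. ∎

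### 3.2. The loss per product

Fix an integer $q\ge1$ and expand $x(z)=\sum_kx_k(z+q)^k$. Let $\mathcal X_k=\operatorname{span}(x_0,\dots,x_{k-1})$. Define $\vartheta_k$ by $e^{-\vartheta_k}=\operatorname{dist}(e_\varnothing,\mathcal X_k)^2$. Equivalently, $\vartheta_k$ is the least constant such that
$$
|x(\varnothing)|^2\le(e^{\vartheta_k}-1)\sum_{w\ne\varnothing}|x(w)|^2,\qquad x\in\mathcal X_k. \tag{3.3}
$$

**Lemma 3.3 (Subadditivity).** $\vartheta_k\le\lceil k/n\rceil\,\vartheta_n$ for all $k,n\ge1$.

*Proof.* Assume $\vartheta_n<\infty$. For $\psi\in\mathcal F$ put $\hat\psi(z)=\langle x(z),\psi\rangle$. Then $\psi\perp\mathcal X_n$ exactly when $\hat\psi$ vanishes to order $n$ at $-q$. Since $\widehat{S_u\psi}=X^u\hat\psi$, the space $\mathcal X_n^\perp$ is invariant under every $S_u$.

Let $\theta$ be the normalized projection of $e_\varnothing$ on $\mathcal X_n^\perp$, so that $\theta(\varnothing)=e^{-\vartheta_n/2}$. For $u\ne\varnothing$, the number $\langle S_u\theta,\theta\rangle$ is a multiple of $\langle S_u\theta,e_\varnothing\rangle=0$. Hence the vectors $S_u\theta$ are orthonormal.

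The map $\psi\mapsto\sum_u\psi(u)S_u\theta$ is therefore an isometry. It multiplies $\hat\psi$ by $\hat\theta$, and $\psi(\varnothing)$ by $\theta(\varnothing)$. Applying it $j=\lceil k/n\rceil$ times to $e_\varnothing$ gives a unit vector in $\mathcal X_k^\perp$ whose value at $\varnothing$ is $e^{-j\vartheta_n/2}$. ∎

Choose a set $\mathcal I_s$ of $2m$ letters, called *slow*, and put $b=(2m)^{-1/2}\sum_{j\in\mathcal I_s}e_j$. With $r=r_q$, define
$$
B=\bigl[\langle r(A)e_j,e_{ij}\rangle\bigr]_{i,j\in\mathcal I_s}.
$$
Write $s_m(B)$ for its $m$th largest singular value.

**Proposition 3.4 (Volume inequality).** If $\vartheta_q\le\vartheta$, then every chain of length $N$ satisfies
$$
\operatorname{dist}(r(A)b,\mathcal N_N)\ge\frac{s_m(B)}{\sqrt{2m\vartheta}}\exp\Bigl(-\frac{N\vartheta}{2m}\Bigr). \tag{3.4}
$$

*Proof.* Assume $s_m(B)>0$. For $i\in\mathcal I_s$ define $y_i\in\mathcal F_+$ by $y_i(w)=(r(A)b)(iw)$. By Lemma 3.2,
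$$
\operatorname{dist}(r(A)b,\mathcal N_N)^2\ge\sum_{i\in\mathcal I_s}\operatorname{dist}(y_i,V_{N'})^2. \tag{3.5}
$$
Up to a multiple of $I$, the operator $r(A)$ is a combination of the first $q$ Taylor coefficients of $(A-z)^{-1}$ at $-q$. By (3.2), every $y$ in the span of the $y_i$ has the following property:
$$
\text{for each }w\ne\varnothing,\text{ the sequence }u\mapsto y(uw)\text{ belongs to }\mathcal X_q. \tag{3.6}
$$

*The initial volume.* Apply (3.3) and (3.6) to each word $w=j$ of length one. This gives
$$
\sum_{j\in\mathcal I}|y(j)|^2\le(1-e^{-\vartheta})\|y\|^2\le\vartheta\|y\|^2.
$$
Now $y_i(j)=(2m)^{-1/2}B_{ij}$ for slow $j$. We can therefore choose $m$ combinations $\tilde y_1,\dots,\tilde y_m$ of the $y_i$, with orthonormal coefficient vectors, whose Gram matrix $\mathsf G_0$ satisfies
$$
\mathsf G_0\succeq\frac{s_m(B)^2}{2m\vartheta}\,I.
$$
Let $\mathsf G_j$ be the Gram matrix of their components orthogonal to $V_j$.

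*One step.* For $u\ne\varnothing$, Lemma 3.2 gives $S_u^*v_k\in\mathbb Ce_\varnothing+V_{k-1}$. Hence $S_uv_j\perp V_j$. In particular $S_uv_j\perp v_j$, so the vectors $S_uv_j$ are orthonormal.

By (3.6), the sequence $u\mapsto\langle y,S_uv_j\rangle$ belongs to $\mathcal X_q$. Thus (3.3) and Bessel's inequality give
$$
|\langle y,v_j\rangle|^2\le(e^\vartheta-1)\sum_{u\ne\varnothing}|\langle y,S_uv_j\rangle|^2\le(e^\vartheta-1)\operatorname{dist}(y,V_j)^2.
$$
This says that $\mathsf G_{j-1}-\mathsf G_j\preceq(e^\vartheta-1)\mathsf G_j$. The left side is positive semidefinite of rank at most one, so $\det\mathsf G_{j-1}\le e^\vartheta\det\mathsf G_j$.

Finally, the sum in (3.5) is at least
$$
\operatorname{tr}\mathsf G_{N'}\ge(\det\mathsf G_{N'})^{1/m}\ge e^{-N\vartheta/m}(\det\mathsf G_0)^{1/m}.\qquad∎
$$

### 3.3. Divided differences of the exponential

Fix an integer $q_\beta\ge100$ with $H_\beta^{q_\beta}\le e^{-61}$. From now on,
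$$
m=\lfloor L/(100q_\beta)\rfloor,\qquad q=q_\beta m. \tag{3.7}
$$
Then $q\le\Lambda/100$, and $|e^{-z}-r(z)|\le e^{-60m}$ on $\Sigma_\beta$. Label the slow letters by $\lambda_i=1,\dots,2m$.

Suppose that $G_i(z)=\int(x-z)^{-1}d\sigma_i(x)$ for slow $i$, where $\sigma_i$ is a probability measure on $[0,\infty)$. Differentiating (3.2) with $w=\varnothing$ gives
$$
B_{ij}=-\eta_ic_j\iint r[x,y]\,d\sigma_i(x)\,d\sigma_j(y), \tag{3.8}
$$
where $r[x,y]$ is the divided difference. We compare $-r[x,y]$ with the corresponding kernel for the exponential,
$$
k(x,y)=\int_0^1e^{-tx-(1-t)y}\,dt.
$$

**Lemma 3.5 (Singular values of the kernel).** The matrix $K=[k(i,j)]_{i,j=1}^{2m}$ satisfies $s_m(K)\ge e^{-9m}$. Moreover, $|r[x,y]+k(x,y)|\le Cqe^{-30m}$ for all $x,y\ge0$.

*Proof.* Put $l=2m$. Andréief's identity and the Vandermonde formula give
$$
|\det K|=e^{-l(l+1)/2}\int_{0<t_1<\dots<t_l<1}\ \prod_{i<j}4\sinh^2\frac{t_j-t_i}2\,dt.
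$$
The integrand is at least $\prod_{i<j}(t_j-t_i)^2$. The integral of that product is the Hilbert determinant
$$
\prod_{j=0}^{l-1}(2j+1)^{-1}\binom{2j}{j}^{-2}\ge4^{-l(l-1)}.
$$
Hence $|\det K|\ge e^{-8m^2}$. Since $\|K\|\le2m$, we obtain $s_m(K)^{m+1}\ge e^{-8m^2}(2m)^{-m}\ge e^{-9m^2}$.

Markov's inequality for $p_q$ gives $|r''|\le Cq^2$ on $[0,\infty)$. Now apply Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ to $f=r-e^{-x}$. ∎

**Proposition 3.6 (Lower-bound criterion).** Suppose that a tree pair satisfies $\vartheta_q\le\vartheta$ and $s_m(B)\ge e^{-51m}\sqrt{2m\vartheta}$. Then $N_\beta(\varepsilon,\kappa,\Lambda)\ge2m^2/\vartheta$.

*Proof.* Let $N=\lfloor2m^2/\vartheta\rfloor$. By (3.4), every chain of length $N$ satisfies
$$
\operatorname{dist}(e^{-A}b,\mathcal N_N)\ge e^{-52m}-(1+\sqrt2)e^{-60m}\ge e^{-53m}.
$$
Compress $M$ and $A$ to the words of length at most $l>N$. This preserves (1.1) and does not change the chains of length $N$. The compressions converge strongly to $A$ as $l\to\infty$. So for large $l$ the same bound holds for the compressed pair with $e^{-54m}$ on the right, and $e^{-54m}>2\varepsilon$.

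Now regard the complex space as a real space of twice the dimension. The transpose is then $A^*$, and (1.1) persists because $\Sigma_\beta$ is convex and symmetric about the real axis. Each real chain is contained in a complex one. Lemma 2.3 applies. ∎

## 4. The sectorial lower bound

Let $0<\beta<\pi$. We place the diagonal entries $z_i$ on a scaled copy of the lens of Xue and Zhang (2026, Sec. 2),
$$
E=\{z:\Lambda/z-1\in\Sigma_\beta\}\cup\{0\}.
$$
It lies in $\Sigma_\beta\cap\{|z|\le\Lambda\}$. Their exterior map shows that $E$ has capacity $\Lambda/(2\gamma)$, and that the Green function $g$ of its complement satisfies
$$
g(-q,\infty)=2\operatorname{artanh}\Bigl(\bigl(q/(\Lambda+q)\bigr)^{1/\gamma}\Bigr)\le C(q/\Lambda)^{1/\gamma}. \tag{4.1}
$$

**Proposition 4.1 (A sectorial tree).** There is a tree pair with $\kappa=2$ such that
$$
\vartheta_q\le C\bigl(1+q(q/\Lambda)^{1/\gamma}\bigr),\qquad s_m(B)\ge e^{-10m}.
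$$

*Proof.* Put $\rho(z)=\frac13\operatorname{dist}(z,\partial\Sigma_\beta)$ and $\varrho(z)=\rho(z)/|z+q|$. For $z\in E\setminus\{0\}$ we have $1/z\in1/\Lambda+\Sigma_\beta$. Hence $\rho(z)=|z|^2\rho(1/z)\ge c|z|^2/\Lambda$.

Let $\omega$ be the equilibrium measure of $E$. Since $0\in E$, we have $\int\log|z|\,d\omega=\log(\Lambda/(2\gamma))$. It follows that $\int\log\varrho\,d\omega\ge-C$.

Consider $R(z)=\sum_{k<q}l_k(z+q)^{-k}$. The function $\log|R|-q\,g(\cdot,-q)$ is subharmonic outside $E$, so
$$
\log|l_0|\le q\,g(-q,\infty)+\int\log|R|\,d\omega.
$$
Jensen's inequality then gives
$$
|l_0|^2\le Ce^{2qg(-q,\infty)}\int\varrho^2|R|^2\,d\omega. \tag{4.2}
$$
The integral is a positive definite form on a finite-dimensional space. We can therefore choose finitely many points $z_i\in E\setminus\{0\}$, with weights $\nu_i>0$ of sum $1/2$, such that for all such $R$
$$
\sum_i\nu_i\varrho(z_i)^2|R(z_i)|^2\ge\tfrac14\int\varrho^2|R|^2\,d\omega. \tag{4.3}
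$$

Take one letter for each of these points. Add the slow letters, with $z_i=\lambda_i$ and $\nu_i=1/(4m)$. With $\rho_i=\rho(z_i)$, set
$$
\iota=0,\qquad c_i=\sqrt{\rho_i},\qquad \eta_i=\sqrt{\rho_i\nu_i},\qquad M=\operatorname{diag}(\operatorname{Re}z_i-\rho_i).
$$
The operator $\sum_i\sqrt{\nu_i}S_i$ is an isometry, so $|\langle Uy,y\rangle|\le\langle\operatorname{diag}(\rho_i)y,y\rangle$. The disk of radius $\rho_i$ about $z_i$ lies in $\Sigma_\beta$, and $\rho_i\le\frac13\operatorname{Re}z_i$. Hence (1.1) holds with $\kappa=2$.

By (3.2), $X_i(z)=\rho_i\sqrt{\nu_i}/(z_i-z)$. Thus $x=\sum_{k<q}l_kx_k$ has
$$
x(\varnothing)=l_0,\qquad |x(i)|^2=\nu_i\varrho(z_i)^2|R(z_i)|^2.
$$
Now (4.1)–(4.3) give (3.3) with the asserted bound on $\vartheta_q$.

For slow letters, $\sigma_i$ is the point mass at $\lambda_i$, while $c_i\ge c$ and $\eta_i\ge c/\sqrt m$. Formula (3.8) and Lemma 3.5 give $s_m(B)\ge c\,m^{-1/2}e^{-9m}\ge e^{-10m}$. ∎

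**Theorem 4.2 (Complexity on a sector).** Fix $0\le\beta<\pi$ and $\kappa\ge2$. There are $c_\beta,C_{\beta,\kappa},\varepsilon_\beta>0$ such that, for $\varepsilon\le\varepsilon_\beta$ and all $\Lambda\ge L$,
$$
c_\beta L\min\{(\Lambda/L)^{1/\gamma},L\}\le N_\beta(\varepsilon,\kappa,\Lambda)\le C_{\beta,\kappa}L\min\{(\Lambda/L)^{1/\gamma},L\}.
$$

*Proof.* The upper bound follows from Propositions 2.1 and 2.2. For $\beta>0$, use the tree of Proposition 4.1 in Proposition 3.6, with $\vartheta=C(1+q(q/\Lambda)^{1/\gamma})\le Cq$. Since $m\asymp q\asymp L$, the quantity $2m^2/\vartheta$ has the stated order. The case $\beta=0$ is contained in Theorem 5.4. ∎

## 5. Symmetric matrices and the dependence on $\kappa$

A symmetric tree couples each word to its parent as well as to its children, so the $X_i$ are no longer explicit. We also need $\vartheta_q$ to carry a factor $\kappa^{-1/2}$. To obtain it we add a letter $0$, along whose repetitions the resolvent decays slowly, and we bound $\vartheta_q$ by an operator inequality. All constants in this section are absolute.

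### 5.1. Construction

Put
$$
h=20/\sqrt\kappa<15,\qquad \tau=h^3/16000,\qquad \delta=e^{-40m},\qquad n=\bigl\lfloor\sqrt{\Lambda/(17q)}\bigr\rfloor.
$$
By (3.7), $n\ge2$ and $n\ge\sqrt{\Lambda/L}$.

**Lemma 5.1 (Extrapolation to the origin).** There are $n$ nodes $t_i\in[n^{-2},1]$ and weights $\nu_i>0$ of sum $1$ with the following property. Every polynomial $P(t)=\sum_{k<n}P_kt^k$ with coefficients in a Hilbert space satisfies
$$
\|P_k\|^2\le Cn^{4k}\sum_i\nu_i\|P(t_i)\|^2,\qquad k=0,1,2.
$$

*Proof.* Let $g$ and $\omega_t$ be the Green function with pole at infinity and the harmonic measure of the complement of $[n^{-2},1]$. Then $g(0)=\log\frac{n+1}{n-1}\le3/n$. For $|t|\le n^{-2}/2$, Harnack's inequality gives $g(t)\le3g(0)$ and $\omega_t\le3\omega_0$.

By subharmonicity, $\log\|P(t)\|\le ng(t)+\int\log\|P\|\,d\omega_t$. Jensen's inequality now gives $\|P(t)\|^2\le C\int\|P\|^2d\omega_0$ on that disk. Apply Cauchy's estimate, and take for $(t_i,\nu_i)$ the $n$-point Gauss rule of $\omega_0$. ∎

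The alphabet consists of the letter $0$, one *fast* letter for each Gauss node, and the $2m$ slow letters. Their parameters are as follows.

| letter | $d_i$ | $\mu_i$ | $a_i$ | $\xi_i^2$ |
|---|---|---|---|---|
| $0$ | $h^2$ | $h^2/(20qn^2)$ | $2+h^2-q\mu_0$ | $1$ |
| fast | $h$ | $ht_i/(20q)$ | $1+h-q\mu_i$ | $\tau\nu_i$ |
| slow | $h\lambda_i/\delta$ | $h/\delta$ | $1+d_i$ | $\tau/(2m)$ |

In (3.1) take
$$
\iota=1,\qquad z_i=a_i/\mu_i,\qquad c_i=\mu_i^{-1/2},\qquad \eta_i=\xi_ic_i,\qquad M=0.85\operatorname{diag}(d_i/\mu_i).
$$
Then $\|M\|\le17qn^2\le\Lambda$. Also $A=\operatorname{diag}(c_i)\,J\operatorname{diag}(c_i)$, where $J=\operatorname{diag}(a_i)-\ell-\ell^*$ and $\ell=\operatorname{diag}(\xi_i)S$.

To verify (1.1), put $w_0=1$ and $w_i=h/20$ for $i\ne0$. On each edge of the tree use
$$
2\xi_i|y(u)y(iu)|\le w_i|y(iu)|^2+\xi_i^2|y(u)|^2/w_i.
$$
Since $\sum_i\xi_i^2/w_i=1+h^2/400$, we get $\pm(\ell+\ell^*)\preceq\operatorname{diag}(w_i+1+h^2/400)$. The table and $h^2/400\le h/20$ then give
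$$
0.85\operatorname{diag}(d_i)\preceq J\preceq\operatorname{diag}(4+1.1d_i).
$$
Finally $4/d_i\le\kappa/5$, and $\kappa/5+1.1\le0.85\kappa$ for $\kappa\ge2$. Hence $M\preceq A\preceq\kappa M$.

In this notation the first identity in (3.2) reads
$$
(a_i-\mu_iz-Y)X_i=\xi_i,\qquad Y=\sum_i\xi_iX_i. \tag{5.1}
$$

### 5.2. The two estimates

**Lemma 5.2 (Loss per product).** $\vartheta_q\le Ch\lceil q/n\rceil$.

*Proof.* By Lemma 3.3 it suffices to prove $\vartheta_n\le Ch$.

Since $X_0'(-q)>0$, the powers of $X_0$ span all Taylor jets at $-q$. These powers are coordinates of $x(z)$, so $x_0,\dots,x_{n-1}$ are linearly independent. Define a nilpotent operator $Z$ on $\mathcal X_n$ by $Zx_k=x_{k-1}$ and $Zx_0=0$.

We have $S_i^*x(z)=X_i(z)x(z)$. Hence $S_i^*$ restricts to the operator $T_i=X_i(Z-q)$ on $\mathcal X_n$. All these operators commute, and
$$
|x(\varnothing)|^2+\sum_i\|T_ix\|^2=\|x\|^2,\qquad x\in\mathcal X_n.
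$$
Put
$$
D=I-T_0,\qquad \Delta=\sum_{i\ne0}\xi_iT_i,\qquad Q=hI+D-\Delta,\qquad \chi=1+\|D\|/h.
$$
We will show that $\chi\le C$. First,
$$
|x(\varnothing)|^2+\sum_{i\ne0}\|T_ix\|^2=\|x\|^2-\|T_0x\|^2\le2h\chi\|x\|^2. \tag{5.2}
$$
Since $\sum_{i\ne0}\xi_i^2=2\tau$, this gives $\|\Delta\|\le Ch^2\chi^{1/2}$ and $\|Q\|\le Ch\chi$.

Evaluate (5.1) at $Z-q$. For the letter $0$ and for the fast letters, respectively, we obtain
$$
D^2=(h^2I-\Delta-\mu_0Z)T_0,\qquad T_i=\sqrt{\tau\nu_i}\,\Bigl(Q-t_i\frac{n^2\mu_0}{h}Z\Bigr)^{-1}. \tag{5.3}
$$
Because $Z^n=0$, the operator $Q$ is invertible, and
$$
P(t)=\Bigl(Q-t\frac{n^2\mu_0}{h}Z\Bigr)^{-1}x=\sum_{k<n}t^k\Bigl(\frac{n^2\mu_0}{h}Z\Bigr)^kQ^{-k-1}x
$$
is a polynomial of degree less than $n$. By (5.2) and (5.3),
$$
\sum_i\nu_i\|P(t_i)\|^2\le\frac{2h\chi}{\tau}\|x\|^2=Ch^{-2}\chi\|x\|^2.
$$
Lemma 5.1 gives $\|(\mu_0Z)^kQ^{-k-1}\|\le Ch^{k-1}\chi^{1/2}$. Therefore
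$$
\|(\mu_0Z)^k\|\le Ch^{2k}\chi^{k+3/2},\qquad k=1,2.
$$
Squaring the first identity in (5.3) now yields
$$
\|D^4\|\le Ch^4\chi^{7/2}. \tag{5.4}
$$

On the other hand, $T_0$ is a contraction, so $\|e^{-tD}\|\le1$ for $t\ge0$. Taylor's formula gives $\|Dx\|\le2\|x\|/t+t\|D^2x\|/2$. Optimizing in $t$ gives the inequality of Kallman and Rota (1970),
$$
\|Dx\|^2\le4\|x\|\,\|D^2x\|.
$$
Apply it to $x$, $Dx$ and $D^2x$, and multiply the results with exponents $3$, $2$ and $1$. This gives $\|D\|^4\le4^6\|D^4\|$. Together with (5.4), it shows that $(\chi-1)^4\le C\chi^{7/2}$, so $\chi\le C$.

The first identity in (5.3) can be rewritten as $(I+D+h^2I-\Delta-\mu_0Z)T_0=I$. The first factor is now bounded, so $\|x\|\le C\|T_0x\|$. By (5.2),
$$
|x(\varnothing)|^2\le Ch\|T_0x\|^2\le Ch\sum_{w\ne\varnothing}|x(w)|^2.
$$
Thus $e^{\vartheta_n}\le1+Ch$. ∎

**Lemma 5.3 (The slow block).** $s_m(B)\ge e^{-50m}\sqrt h$.

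*Proof.* For $z\in\{-q,-2q\}$ all $X_i(z)$ are positive. Hence (5.1) gives
$$
Y\ge X_0\ge\frac1{2+2h^2-Y}>0.
$$
It follows that $(1-Y)^2\le2h^2Y$, and so $|1-Y|\le Ch$. For a slow letter, at these two points,
$$
G_i(z)=\frac1{\lambda_i-z+(\delta/h)(1-Y)}=\frac1{\lambda_i-z}+O(\delta/q^2).
$$
Let $\sigma_i$ be the spectral measure of $A$ at $e_i$. Integrate the identity
$$
\frac{(x-\lambda_i)^2}{(x+q)(x+2q)}=1+\frac{(q+\lambda_i)^2}{q(x+q)}-\frac{(2q+\lambda_i)^2}{q(x+2q)}
$$
against $\sigma_i$. The right side vanishes at $x=\lambda_i$, so the integral is $O(\delta/q)$. For $x\ge0$, the left side is at least $\min\{1,|x-\lambda_i|\}^2/(16q^2)$. Therefore
$$
\int\min\{1,|x-\lambda_i|\}\,d\sigma_i\le C\sqrt{q\delta}.
$$
The kernel $k$ is bounded by $1$ and is $1$-Lipschitz in each variable on $[0,\infty)^2$. By (3.8) and Lemma 3.5,
$$
B_{ij}=\frac\delta h\sqrt{\frac{\tau}{2m}}\,\Bigl(K_{ij}+O(\sqrt q\,e^{-20m})\Bigr).
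$$
Hence $s_m(B)\ge c\,\delta\sqrt{h/m}\,e^{-9m}\ge e^{-50m}\sqrt h$. ∎

### 5.3. The two-sided law

**Theorem 5.4 (Complexity for symmetric matrices).** There are absolute constants $c,C,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$, $\kappa\ge2$ and $\Lambda\ge L$,
$$
c\sqrt\kappa\,\min\{\sqrt{\Lambda L},L^2\}\le N_0(\varepsilon,\kappa,\Lambda)\le C\sqrt\kappa\,\min\{\sqrt{\Lambda L},L^2\}.
$$

*Proof.* The upper bound follows from Propositions 2.1 and 2.2. For the lower bound, take $\vartheta=Ch\lceil q/n\rceil$ as in Lemma 5.2. Then $\vartheta\le Chq$, so Lemma 5.3 verifies the hypothesis of Proposition 3.6, uniformly in $\kappa$. Consequently
$$
N_0(\varepsilon,\kappa,\Lambda)\ge\frac{2m^2}{Ch\lceil q/n\rceil}\ge c\sqrt\kappa\,L\min\{n,L\}.
$$
Since $n\ge\sqrt{\Lambda/L}$, the theorem follows. ∎

**Corollary 5.5 (Optimality of the repeated pole).** For each $0\le\beta<\pi$ and small $\varepsilon$, uniformly in $\kappa\ge2$ and $\Lambda\ge L^3$,
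$$
N_\beta(\varepsilon,\kappa,\Lambda)\asymp\sqrt\kappa\,\log^2(1/\varepsilon).
$$
This order is attained with one real pole and the single preconditioner $M+qI$.

*Proof.* Symmetric pairs satisfy (1.1) for every $\beta$. Combine Theorem 5.4 with Proposition 2.1. ∎

## 6. Concluding remarks

With exact shifted solves, a repeated pole computes $e^{-A}b$ in $O(\log(1/\varepsilon))$ steps whatever the norm of $A$. With a preconditioner, the norm-independent cost is $\log^2(1/\varepsilon)$, and this obstruction is already present when $\|M\|$ is of order $\log^{1+\gamma}(1/\varepsilon)$. For smaller norms, polynomial approximation has optimal order. Free poles, several preconditioners derived from $M$, subspace recycling and randomization all fall within the model, so none of them changes these orders.

The lower bounds are worst-case statements in unrestricted dimension and exact arithmetic. They do not apply to methods that inspect the entries of $A$ or use further structure, such as coarse-grid versions of $A$. Three questions remain open here: the leading constants, the dependence on $\kappa$ when $\beta>0$ and $\Lambda<L^3$, and the smallest dimension in which the lower bounds hold.
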